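\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\KK}{\mathrm{KK}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Rigidity of the generic quantum Grassmannians in equivariant $\KK$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generic Podle\'s spheres belong to a family of quantum Grassmannians
$B_{l,s}$, $1\le l\le n/2$, $s>0$, which are homogeneous spaces of
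$\mathrm{SU}_q(n)$. Their ordered equivariant $K$-theory does not depend on
$s$. It is shown that, for $l\ge2$, their equivariant $\KK$-class nevertheless
determines them up to equivariant Morita equivalence: $B_{l,s}$ and $B_{l,s'}$
are equivariantly $\KK$-equivalent if and only if $s'/s\in q^{2\Z}$, or $n=2l$
and $ss'\in q^{2\Z}$. The proof uses an index which counts central vectors in
Kasparov bimodules. This index exists because of a property~(T) for $B_{l,s}$,
which is obtained from the angles between finitely many projections.
\end{abstract}

\section{Introduction}

The purpose of this paper is to find out whether bivariant $K$-theory can see
the parameters of a quantum homogeneous space. The usual test case is the family
of Podle\'s spheres \cite{Po}, which depends on $q$ and on a second parameter
$s$. The index pairings of their quantum line bundles were computed in
\cite{HMS}, and again in \cite{Wa} by gluing two quantum discs. The answer is
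the classical one and involves neither parameter. Later results put this in a
general setting. Quotients of $q$-deformed compact Lie groups by Poisson--Lie
quantum subgroups are $\KK$-equivalent to their classical counterparts
\cite{NT}, even equivariantly for the maximal torus \cite{Ya}. Voigt's theorem
\cite{Vo} implies that all Podle\'s spheres are $\KK$-equivalent equivariantly
for the whole of $\mathrm{SU}_q(2)$, although they fall into a continuum of
equivariant Morita classes \cite{DC}. One might therefore expect equivariant
$\KK$-theory to be insensitive to such parameters in general.

We show that in higher rank the opposite happens. Let $G=\mathrm{SU}_q(n)$, and
let $B_{l,s}$ be the C*-algebra of the generic quantum Grassmannian of
$l$-planes of Noumi, Dijkhuizen and Sugitani \cite{NDS}. Our main result,
Theorem~\ref{main}, states that for $2\le l\le n/2$
\[
B_{l,s}\cong B_{l,s'}\ \text{in }\KK^G
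\iff
s'/s\in q^{2\Z},\ \text{ or }\ n=2l\text{ and }ss'\in q^{2\Z},
\]
and that this is also the condition for equivariant Morita equivalence. The
quantizations of a single Grassmannian thus represent a continuum of objects of
$\KK^G$, all with the same ordered equivariant $K$-theory. The equivalences
which do exist generalize the shift of the parameter by quantum line bundles
that is used in \cite{Wa}.

In Section~\ref{bundles}, we describe the equivariant vector bundles over
$B_{l,s}$ by projections in a Hecke algebra of type $B$. Their traces are found
by Orellana's specialization method \cite{Or}. Section~\ref{gap} proves that an
almost central invariant vector in an equivariant $B_{l,s}$-bimodule is close to
a central one. This is an analogue for homogeneous spaces of Arano's
property~(T) for Drinfeld doubles \cite{Ar}; see also \cite{VV}. The proof
combines Kassabov's angle criterion \cite{Ka} with an action of an affine Hecke
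algebra of type $C$. The idea of passing from symmetric pairs to such actions
appears in \cite{JM}, and its compatibility with unitarity for real groups in
\cite{CT}.

Section~\ref{bimod} shows that a central vector in a tensor product of two
bimodules forces the above relation between $s$ and $s'$. In the last section,
an index computation produces such a vector from a $\KK$-equivalence. The use of
Kazhdan projections as an obstruction in $\KK$-theory goes back to Skandalis
\cite{Sk}.

\section{Preliminaries}

\subsection{Quantum $\mathrm{SU}(n)$ and equivariant modules}\label{modules}

Fix $q\in(0,1)$ and $n\ge2$, and put $G=\mathrm{SU}_q(n)$ and
$[k]=(q^k-q^{-k})/(q-q^{-1})$. Let $u\in \mathrm{Mat}_n(\C)\ot C(G)$ be the
fundamental representation on $V=\C^n$, with standard basis $v_1,\dots,v_n$. The
operator
\[
T(v_i\ot v_j)=q^{\delta_{ij}}v_j\ot v_i+
\begin{cases}(q-q^{-1})\,v_i\ot v_j,& i<j,\\ 0,& i\ge j,\end{cases}
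\]
is a self-adjoint intertwiner with $(T-q)(T+q^{-1})=0$.

We number the factors of $V^{\ot m}$ \emph{from the right}, and we omit identity
maps on additional factors to the left. Let $T_i$ act on the factors $i+1$ and
$i$. The $T_i$ generate the algebra $\End_G(V^{\ot m})$ of intertwiners
\cite{Ji}. The braiding
\[
\beta_k=T_1\cdots T_k:\ V\ot V^{\ot k}\to V^{\ot k}\ot V
\]
equals $\Sigma R$, where $\Sigma$ is the flip and $R$ is a triangular
$n\times n$-matrix of operators on $V^{\ot k}$ with positive invertible diagonal
entries. These entries are the $L$-functionals. Together with their adjoints,
they have commutant $\End_G(V^{\ot k})$ (see \cite{KS}).

Actions of $G$ are right coactions. A \emph{module} is a countably generated
equivariant right Hilbert module, and a \emph{bimodule} is a module with an
equivariant unital left action by a *-homomorphism. By $\Mor$ and $\End$ we
denote equivariant adjointable module maps. If $E$ is a module, so is $V\ot E$.

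Let $B$ be unital with $B^G=\C$. Then every $B$-module is a direct sum of simple
ones, and every simple module is a summand of some $V^{\ot m}\ot B$ \cite{DY}.
Hence $\End(E)$ is a product of type~I factors. We call $E$ \emph{finite} if it
is a finite sum of simple modules. The invariant vectors form a Hilbert space
$E^G=\Mor(B,E)$.

The quantum trace over the leftmost factor is the map
\[
\tr:\Mor(V\ot E,V\ot E')\to\Mor(E,E'),\qquad
\tr\big((f_{ij})\big)=\sum_i q^{n+1-2i}f_{ii}.
\]
It is positive and faithful on endomorphisms, and for $f\in\End(V\ot E)$,
\begin{equation}\label{markov}
\tr(1)=[n],\qquad \tr(T)=q^n,\qquad \tr\big(T(1\ot f)T^{-1}\big)=1\ot\tr(f).
\end{equation}

\subsection{The generic quantum Grassmannians}

Let $0\le l\le n/2$ and $s>0$. Put $p=n-l$, $i'=n+1-i$, and
\[
J=\sum_{i\le l}\big((1-s)e_{ii}+\sqrt s\,(e_{ii'}+e_{i'i})\big)
+\sum_{l<i\le p}e_{ii}.
\]
This matrix has the eigenvalues $1$ and $-s$, with multiplicities $p$ and $l$.
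It solves the reflection equation, that is, $1\ot J$ commutes with $T(1\ot J)T$
\cite{NDS}. Define
\[
Z=u^*(J\ot1)u,
\]
and let $B=B_{l,s}\subset C(G)$ be the unital C*-algebra generated by the
entries of $Z$. Then $\Delta(B)\subset B\ot C(G)$ and $B^G=\C$. For $n=2$ and
$l=1$, this is a generic Podle\'s sphere, our $s$ being the square of the
parameter in \cite{Wa}. For $l=0$, we have $B=\C$.

The matrix $Z$ is a self-adjoint element of $\End(V\ot B)$, and
\begin{equation}\label{rel}
T_1ZT_1Z=ZT_1ZT_1,\qquad (Z-1)(Z+s)=0,\qquad \tr(Z)=y(s),
\end{equation}
where
\[
y(s)=\sum_{i=1}^p q^{n+1-2i}-s\sum_{j=1}^l q^{n+1-2j}.
\]
Indeed, $\tr(Z)$ is a scalar, so it can be computed by applying the counit.

\subsection{Hecke algebras of type $B$}

Let $H_m(s)$ be the Hecke algebra of type $B$. It is generated by the Hecke
generators $T_1,\dots,T_{m-1}$ and an element $Z$ which commutes with $T_i$ for
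$i\ge2$ and satisfies the first two relations in \eqref{rel}. Set
\[
Z_1=Z_1'=Z,\quad Z_{i+1}=T_iZ_iT_i,\quad Z'_{i+1}=T_iZ_i'T_i^{-1},\quad
Z_{[k]}=Z_k\cdots Z_1.
\]
Then $Z_{m+1}$ commutes with $H_m(s)$. Moreover \cite{GL},
\begin{equation}\label{cosets}
H_{m+1}=H_m+H_mT_mH_m+H_mZ'_{m+1},
\end{equation}
and this decomposition holds over $\C[s]$.

If $s\ne0$ and $-s\neq q^{2k}$ for $|k|<m$, then $H_m(s)$ is semisimple, and its
simple modules are indexed by pairs of partitions of total size $m$ \cite{AK}.
The joint spectral idempotents of $Z_1,\dots,Z_m$ are minimal, are rational in
$s$, and correspond to standard tableaux. If the $i$-th box lies in row $a$ and
column $b$, then $Z_i$ has the eigenvalue $q^{2(b-a)}$ or $-sq^{2(b-a)}$,
according to whether the box lies in the first or in the second partition.

\subsection{Two auxiliary lemmas}

\begin{lem}\label{universal}
Let $s\in\C$, let $M$ be a non-zero module over any $G$-algebra, and let
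$\tilde Z\in\End(V\ot M)$ satisfy \eqref{rel}, so that $H_m(s)$ acts on
$V^{\ot m}\ot M$. Then $\tr$ maps the image of $H_{m+1}(s)$ into the image of
$H_m(s)$. For $h\in H_m(s)$, the scalar $\tau_s(h)=\tr^m(h)$ does not depend on
$M$ and $\tilde Z$. If $h$ is a word in the generators, it is a polynomial in $s$.
\end{lem}
\begin{proof}
For $a,b\in H_m(s)$, Equation \eqref{markov} gives $\tr(a)=[n]a$,
$\tr(aT_mb)=q^nab$ and $\tr(aZ'_{m+1})=y(s)a$. Now use \eqref{cosets} and
induction.
\end{proof}

The second lemma is a form of the angle criterion in \cite{Ka}.

\begin{lem}\label{chain}
Let $e_0,\dots,e_p$ be projections on a Hilbert space such that $e_ie_j=e_je_i$
for $|i-j|\ge2$. Suppose that $e_{i-1}e_i$ has trace $c_i^2$ in every
$2$-dimensional irreducible representation of $C^*(e_{i-1},e_i)$, where $c_i>0$.
Let $C$ be the symmetric matrix whose only non-zero entries are
$C_{i-1,i}=C_{i,i-1}=c_i$, and let $\theta$ be its largest eigenvalue. Then
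$H=\sum_ie_i$ satisfies $H^2\ge(1-\theta)H$.
\end{lem}
\begin{proof}
If $a,b>0$ and $ab=c_i^2$, then
\[
e_{i-1}e_i+e_ie_{i-1}+ae_{i-1}+be_i\ge0.
\]
It suffices to check this in irreducible representations, which have dimension
at most $2$. In dimension $1$, it is clear. In dimension $2$, choose unit
vectors $\xi_1,\xi_2$ in the two ranges with $\langle\xi_1,\xi_2\rangle=c_i$.
The operator is then $\sum_{j,k} A_{jk}|\xi_j\rangle\langle\xi_k|$ with
$A=\left(\begin{smallmatrix}a&c_i\\c_i&b\end{smallmatrix}\right)\ge0$.

Let $w$ be a vector with positive entries and $Cw=\theta w$. Take
$a=c_iw_i/w_{i-1}$ and $b=c_iw_{i-1}/w_i$, and sum over $i$. This gives
$\sum_i(e_{i-1}e_i+e_ie_{i-1})\ge-\theta H$. The remaining terms of $H^2-H$ are
products of commuting projections, so they are positive.
\end{proof}

\section{Projective module descriptions of vector bundles over the generic
quantum Grassmannians}\label{bundles}

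We first show that the Hecke algebra supplies all equivariant projections.

\begin{prop}\label{full}
The map $H_m(s)\to\End(V^{\ot m}\ot B)$ is surjective.
\end{prop}
\begin{proof}
We have $Z_{[k+1]}=\beta_k^*Z_1\beta_kZ_{[k]}$ and $\beta_k=\Sigma R$. Up to an
invertible scalar matrix, $Z_{[k+1]}$ is therefore the $n\times n$-matrix with
$(a,c)$-entry $\sum_bR_{bc}Z_{ab}Z_{[k]}$. The transpose of $R$ is triangular
with invertible diagonal, so it is invertible. By induction, every product of
$k$ entries of $Z$ is a linear combination of entries of $Z_{[k]}$, with
coefficients which depend only on $T$.

Put $U=V^{\ot m}$ and let $f\in\End(U\ot B)$. The isotypic components of $B$ are
finite dimensional, so they lie in the dense subalgebra generated by the entries
of $Z$. Hence the entries of $f$ lie in this subalgebra. For $W=V^{\ot k}$, let
$r:\C\to\overline W\ot W$ be the intertwiner which implements $\tr^k$. By the
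first paragraph, $f$ is a sum, over finitely many $k$, of maps
\[
g\,(1_{U\ot\overline W}\ot Z_{[k]})(1_U\ot r),\qquad
g:U\ot\overline W\ot W\to U .
\]
After averaging with the Haar state, we may assume that each $g$ is an
intertwiner.

Naturality of the braiding gives
$1_U\ot r=(c\ot1_W)(1_{\overline W}\ot c')(r\ot1_U)$, with braidings
$c:\overline W\ot U\to U\ot\overline W$ and $c':W\ot U\to U\ot W$. By Frobenius
reciprocity, $g(c\ot1)=(r^*\ot1)(1\ot g')$ for an intertwiner
$g':U\ot W\to W\ot U$. The above map therefore equals $\tr^k(g'Z_{[k]}c')$.
Since $g',c'\in\End_G(V^{\ot(m+k)})$, Lemma~\ref{universal} shows that it lies
in the image of $H_m(s)$.
\end{proof}

Let $\Lambda$ be the set of $\lambda\in\Z^n$ with
$\lambda_1\ge\dots\ge\lambda_p$ and $\lambda_{p+1}\ge\dots\ge\lambda_n$. Its
elements with non-negative entries are the pairs of partitions with at most $p$
and $l$ rows. Put $|\lambda|=\sum_i\lambda_i$ and
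\begin{gather*}
z_i(\lambda)=q^{2(\lambda_i-i+1)}\ \ (i\le p),\qquad
z_{p+j}(\lambda)=-s\,q^{2(\lambda_{p+j}-j+1)}\ \ (j\le l),\\
x(\lambda)=q^{-2|\lambda|/n}z(\lambda).
\end{gather*}
The numbers $z_i(\lambda)$ are distinct, and $z_i(\lambda)$ is the eigenvalue
belonging to a new box in row $i$. For $\nu\in\N_0^n$, let
$a_\nu(x)=\det(x_i^{\nu_j})$. With $\delta=(n-1,\dots,1,0)$, set
\[
d(\lambda)=a_\delta(x(\lambda))/a_\delta(x(0)).
\]
Up to a positive constant, $d(\lambda)$ is the product of the numbers
$|z_i-z_j|/|z_iz_j|^{1/2}$, $i<j$. Each of them is at least $\min(2,q^{-1}-q)$.
Hence
\begin{equation}\label{lower}
\inf_{\lambda\in\Lambda} d(\lambda)>0 .
\end{equation}

\begin{prop}\label{traces}
The functional $\tau_s$ is a trace. Let $P\in H_m(s)$ be the idempotent of a
standard tableau. If its shape is not in $\Lambda$, then $\tau_s(P)=0$. If it
has shape $\lambda\in\Lambda$, then $\tau_s(P)=d(\lambda)$. More generally, let
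$\kappa$ be a partition of $k$ with at most $n$ rows, and let
$Q\in\End_G(V^{\ot k})$ be a minimal projection of type $\kappa$, acting on the
$k$ leftmost factors. Then
\begin{equation}\label{hopf}
\tau_s(Q\,Z_{m+k}\cdots Z_{m+1}\,P)
=c_\kappa\,q^{2mk/n}\,a_{\kappa+\delta}(x(\lambda))/a_\delta(x(0)),
\end{equation}
where $c_\kappa\ne0$ is independent of $\lambda$.
\end{prop}
\begin{proof}
For $l=0$, the $Z_i$ are the usual Jucys--Murphy elements, and $d(\lambda)$ is
the quantum dimension of the irreducible representation $V_\lambda$. Equation
\eqref{hopf} is then the Hopf link formula (see, e.g., \cite{ML}). It says that
$\tr^k(QZ_{m+k}\cdots Z_{m+1})$ acts on $V_\lambda$ as $c_\kappa$ times the
Schur polynomial $s_\kappa(z(\lambda))$. Here $c_\kappa$ is a power of $q$,
with $c_\emptyset=1$ and $c_{(1)}=q^{n-1}$.

Let $l\ge1$. By Lemma~\ref{universal}, all assertions are identities between
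rational functions of $s$. Following \cite{Or}, we verify them at
$s=-q^{-2N-2p}$ for all large $N$.

Let $M$ be the irreducible representation with highest weight $(N^p,0^l)$, and
let $\tilde Z$ be $q^{-2N}$ times the Jucys--Murphy element on $V\ot M$. Its
eigenvalues are $1$ and $-s$, and the Hopf link formula for $k=1$ gives
$\tr(\tilde Z)=y(s)$. So $\tau_s$ can be computed on $V^{\ot m}\ot M$, where it
is a multiple of the categorical trace. There, $P$ vanishes if its shape is not
in $\Lambda$. Otherwise, it projects onto one copy of $V_\nu$ with
$\nu=(N^p,0^l)+\lambda$. Since $z_i(\lambda)=q^{-2N}q^{2(\nu_i-i+1)}$ for all
$i$, the assertions follow from the case $l=0$.
\end{proof}

Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis of $\Z^n$, and let
$L=\mathrm S(\mathrm U(p)\times\mathrm U(l))$.

\begin{cor}\label{simple}
The simple $B$-modules are modules $M_\lambda$, $\lambda\in\Lambda$, with
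$M_0=B$ and with $M_\lambda\cong M_\mu$ if and only if
$\lambda-\mu\in\Z(1,\dots,1)$. They satisfy
\[
V\ot M_\lambda\cong\bigoplus_{\lambda+\varepsilon_i\in\Lambda}M_{\lambda+\varepsilon_i}.
\]
For every $s>0$, we have $K_0^G(B)\cong R(L)$ as ordered modules over
$R(G)=R(\mathrm{SU}(n))$, and $K_1^G(B)=0$.
\end{cor}
\begin{proof}
Since $\tr$ is faithful, the two propositions show that the simple summands of
$V^{\ot m}\ot B$ are indexed by the non-negative $\lambda\in\Lambda$ with
$|\lambda|=m$. By the Pieri rule for Hecke algebras, tensoring with the $k$-th
quantum exterior power of $V$ adds $k$ boxes in distinct rows, in all possible
ways. The case $k=n$ gives $M_{\lambda+(1,\dots,1)}\cong M_\lambda$, which
defines $M_\lambda$ for all $\lambda\in\Lambda$.

The centre $\Z/n\Z$ of $G$ acts trivially on $B$, and on $M_\lambda$ by the
character $|\lambda|$ mod $n$. So there are no further isomorphisms. The last
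assertion follows because the exterior powers generate $R(G)$, and $B\rtimes G$
is a direct sum of algebras of compact operators, one for each simple module
\cite{DY}.
\end{proof}

We shall use two structures which are present on every $B$-module $E$. The first
is the normal semifinite trace $\Tr$ on $\End(E)$ with value $d(\lambda)$ on a
minimal projection of type $\lambda$. On $\End(V^{\ot m}\ot B)$ it equals
$\tr^m$. Passing to summands and direct sums, we obtain
\begin{equation}\label{modtrace}
\Tr(f)=\Tr(\tr f),\qquad 0\le f\in\End(V\ot E).
\end{equation}

The second is an operator $Y_E$ on $V\ot E$, natural in $E$. For $E=M_\lambda$,
it acts on $M_{\lambda+\varepsilon_i}$ by the scalar $x_i(\lambda)$. This is
well defined since $x(\lambda)$ depends only on $\lambda$ modulo $(1,\dots,1)$.
For general $E$, the operator may be unbounded, but it is bounded on each
isotypic component. If $E=V^{\ot m}\ot B$, then $Y_E=q^{-2m/n}Z_{m+1}$. By
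naturality, $Y_{V\ot E}=q^{-2/n}TY_ET$ for all $E$.

Given $E$, we write
\begin{equation}\label{Y}
Y_1=Y_E,\qquad Y_{j+1}=T_jY_jT_j=q^{2j/n}\,Y_{V^{\ot j}\ot E}.
\end{equation}
Thus $Y_{j+1}$ commutes with $\End(V^{\ot j}\ot E)$. The joint eigenspaces of
$Y_1,\dots,Y_m$ in $V^{\ot m}\ot M_\lambda$ are simple modules. They correspond
to the paths $\lambda=\lambda^0,\dots,\lambda^m$ in $\Lambda$ with steps
$\varepsilon_i$. If the $j$-th step is $\varepsilon_i$, then $Y_j$ has the
eigenvalue $q^{-2|\lambda|/n}z_i(\lambda^{j-1})$.

\begin{prop}\label{morita}
The algebras $B_{l,s}$ and $B_{l,q^2s}$ are equivariantly Morita equivalent. If
$n=2l$, then $B_{l,s}$ and $B_{l,1/s}$ are equivariantly isomorphic.
\end{prop}
\begin{proof}
Let $M=M_{(0^p,1^l)}\subset V^{\ot l}\ot B$, and let $\tilde Z$ be the
restriction of $Z_{l+1}$ to $V\ot M$. Its eigenvalues are $1$ and $-q^2s$, and
$\tr(\tilde Z)=y(q^2s)$ by \eqref{hopf}. Let $h$ be the invariant state on the
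ergodic algebra $\mathcal K(M)$. Then $(\id\ot h)(\tilde Z_{[k]})$ belongs to
$\End_G(V^{\ot k})$, and it is determined by the numbers
$\tau_{q^2s}(gZ_{[k]})$, $g\in\End_G(V^{\ot k})$.

By the first paragraph of the proof of Proposition~\ref{full}, the entries of
$\tilde Z$ therefore have the same moments as the generators of $B_{l,q^2s}$.
Both invariant states are faithful, so we obtain an equivariant embedding
$B_{l,q^2s}\to\mathcal K(M)$. By Corollary~\ref{simple}, the algebras
$\End(V^{\ot m}\ot B_{l,q^2s})$ and $\End(V^{\ot m}\ot M)$ have the same
dimension for every $m$. Hence the embedding is onto each isotypic component,
and $M$ is an equivalence bimodule.

If $n=2l$, apply the same argument to $M=B$ and $\tilde Z=-Z/s$.
\end{proof}

\section{A spectral gap for central vectors}\label{gap}

In this section, $l\ge2$. Let $E$ be a $B$-$B$-bimodule. Through the left
action, $Z$ acts on $V\ot E$. Viewing $\eta\in E^G$ as a map $B\to E$, we can
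form
\[
\partial\eta=Z\eta-\eta Z\in\Mor(V\ot B,V\ot E).
\]
It vanishes if and only if $\eta$ is \emph{central}, that is, $b\eta=\eta b$ for
all $b\in B$.

\begin{prop}\label{T}
There is a constant $c>0$ such that, for every $B$-$B$-bimodule $E$ and every
$\eta\in E^G$ which is orthogonal to the central vectors in $E^G$,
\[
\tr\big((\partial\eta)^*\partial\eta\big)\ge c\,\|\eta\|^2 .
\]
\end{prop}
\begin{proof}
Let $\omega=(1^p,0^l)$, and consider the Hilbert space
\[
\mathcal V=\Mor(M_\omega,V^{\ot p}\ot E).
\]
The operators $Z_1$ (defined by the left action), $T_i$, and $Y_j$ (defined by
the right module $E$) act on it by composition. The joint eigenspaces of the
$Y_j$ correspond to the finitely many paths $\lambda^0,\dots,\lambda^p=\omega$.
The last step of such a path is $\varepsilon_p$ or $\varepsilon_n$. So $Y_p$ has
at most the two eigenvalues $q^{2-2p}$ and $-sq^{-2l}$ on $\mathcal V$.

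Define the following spectral projections on $\mathcal V$:
\[
e_0:\ Z_1=-s,\qquad e_i:\ T_i=q\quad(1\le i<p),\qquad e_p:\ Y_p=-sq^{-2l}.
\]
Since $p\ge2$ and $Y_p$ commutes with $\End(V^{\ot(p-1)}\ot E)$, we have
$e_ie_j=e_je_i$ for $|i-j|\ge2$.

\emph{The angles.} Suppose that $a$ and $b=TaT$ are commuting self-adjoint
operators. Then $a+b$ and $ab$ commute with $T$. In a $2$-dimensional
irreducible representation, the joint eigenvalues of $(a,b)$ are therefore of
the form $(\alpha,\alpha')$ and $(\alpha',\alpha)$. Take the diagonal entry of
$aT=(T-q+q^{-1})b$ at the first eigenvector. It shows that the corresponding
diagonal entry of the projection $(T+q^{-1})/[2]$ is
\[
\frac{q\alpha'-q^{-1}\alpha}{[2](\alpha'-\alpha)} .
\]
We apply this to $(a,b)=(Z_1,Z_2)$ with $(\alpha,\alpha')=(-s,1)$, and to
$(a,b)=(Y_{p-1},Y_p)$ with $(\alpha,\alpha')=(q^{2-2p},-sq^{-2l})$. The other
angles are those in the $2$-dimensional representation of the Hecke algebra of
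$S_3$. Put
\[
\phi(t)=\frac{q+q^{-1}t}{1+t},\qquad t_0=s\,q^{2(p-l-1)}.
\]
In the notation of Lemma~\ref{chain}, the result is
\[
c_1^2=\frac{\phi(s)}{[2]},\qquad c_i^2=\frac1{[2]^2}\quad(1<i<p),\qquad
c_p^2=1-\frac{\phi(t_0)}{[2]} .
\]
Note that $[2]-1/\phi(t)=\phi(q^{-2}t)$. Gaussian elimination of $1-C$, starting
from the last row, thus gives the pivots
\[
1,\quad \frac{\phi(t_0)}{[2]},\quad \frac{\phi(q^{-2}t_0)}{[2]},\quad\dots,\quad
\frac{\phi(q^{-2(p-2)}t_0)}{[2]},\quad 1-\frac{\phi(s)}{\phi(q^{2-2l}s)} .
\]
The function $\phi$ is positive and strictly increasing, and $q^{2-2l}s>s$
because $l\ge2$. So all pivots are positive, and $\theta<1$. By
Lemma~\ref{chain}, the operator $H=\sum_ie_i$ is at least $1-\theta$ on the
orthogonal complement of its kernel.

\emph{The kernel.} Let $\iota:M_\omega\to V^{\ot p}\ot B$ be the isometry
belonging to the tableau with one column. Then $T_i\iota=-q^{-1}\iota$ and
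$Z_j\iota=q^{2-2j}\iota$. The map $\eta\mapsto\eta\iota$ is an isometry
$E^G\to\mathcal V$ whose range is annihilated by $e_1,\dots,e_p$. If $\eta$ is
central, then also $e_0\eta\iota=0$. We claim that these vectors exhaust
$\ker H$.

Let $\xi\in\ker H$ be a unit vector. Then $T_i\xi=-q^{-1}\xi$ and
$Y_p\xi=q^{2-2p}\xi$, so $Y_j\xi=q^{2-2j}\xi$ for all $j$ by \eqref{Y}. These
eigenvalues determine the path backwards from $\omega$, giving
$\lambda^j=(1^j,0^{n-j})$. In particular, $\lambda^0=0$. Hence $\xi=\eta\iota$
for a unit vector $\eta\in E^G$.

Let $P_+$ and $P_-$ be the spectral projections of $Z$ for $1$ and $-s$. From
$e_0\xi=0$, we get $P_-\eta\,\iota\iota^*=0$. Since $\iota\iota^*\le P_+$ and
$P_+$ is minimal in $\End(V\ot B)$, the element $\tr^{p-1}(\iota\iota^*)$ is a
positive multiple of $P_+$. Therefore $P_-\eta P_+=0$, which implies
$\eta^*P_+\eta\ge P_+$. Both sides have the same quantum trace, because
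$\tr(P_+)$ is a scalar. So they are equal. It follows that $P_+\eta=\eta P_+$,
and $\eta$ is central.

\emph{The estimate.} If $\eta$ is orthogonal to the central vectors, then
$\eta\iota$ is orthogonal to $\ker H$. Thus
\[
(1-\theta)\|\eta\|^2\le\|e_0\eta\iota\|^2\le\|P_-\eta P_+\|^2
\le(1+s)^{-2}\|\partial\eta\|^2 .
\]
Finally, $\tr$ dominates a positive multiple of the norm on the positive
elements of the finite dimensional algebra $\End(V\ot B)$.
\end{proof}

The last pivot vanishes for $l=1$, and it tends to $0$ as $q\to1$. This is why
the argument applies neither to the Podle\'s spheres nor to the classical
Grassmannians.

\section{Bimodules between two quantum Grassmannians}\label{bimod}

In this section, $B=B_{l,s}$ with $l\ge1$, and $B'=B_{l',s'}$ with
$l'\in\{0,l\}$. Objects belonging to $B'$ are marked by a prime.

\begin{prop}\label{parameter}
Let $E$ be a $B$-$B'$-bimodule and $\tilde E$ a $B'$-$B$-bimodule. Suppose that
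$E\ot_{B'}\tilde E$ contains an invariant central unit vector $\eta$. Then
$l'=l$, and
\begin{equation}\label{cond}
s'/s\in q^{2\Z},\qquad\text{or}\qquad n=2l\ \text{ and }\ ss'\in q^{2\Z}.
\end{equation}
\end{prop}
\begin{proof}
Define
\[
\Psi:\End(V^{\ot m}\ot E)\to\End(V^{\ot m}\ot B),\qquad
\Psi(f)=\eta^*(f\ot1)\eta .
\]
These maps are positive and commute with $\tr$. Since $\eta$ is central, they
are $H_m(s)$-bimodule maps.

\emph{Reduction to a finite module.} Projections onto finite submodules increase
strongly to the identity, so $\Psi$ is normal. Hence
$\Tr\Psi(f)=\Tr'(D_mf)$ for a positive density $D_m$ of finite trace. By
\eqref{lower}, $D_m$ is bounded and has pure point spectrum, and its eigenspaces
for non-zero eigenvalues are finite modules. By \eqref{modtrace}, we have
$D_m=1\ot D_0$. Since $\Tr\Psi(Zf)=\Tr\Psi(fZ)$, the operator $D_1$ commutes
with $Z$. So $D_0$ commutes with the left action of $B$.

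Replace $E$ by a non-zero joint eigenspace of $D_0$ and the centre of $G$,
belonging to a non-zero eigenvalue of $D_0$. Replace $\eta$ by its normalized
component in the corresponding summand. Now $E$ is finite, and $\Tr\circ\Psi$ is
a positive multiple of $\Tr'$, with a factor independent of $m$. Moreover, there
is an integer $r$ such that all simple summands of $V^{\ot m}\ot E$ are of the
form $M'_\mu$ with $|\mu|=m+r$.

\emph{Comparison of $Y_j$ with $Z_j$.} Let $Y_j$ be the operators \eqref{Y} of
the $B'$-module $E$. Put $Y_{[k]}=Y_k\cdots Y_1$ and
\[
g=Z_{[k]}^{-1}\,\Psi(Y_{[k]})\in\End(V^{\ot k}\ot B).
\]
We claim that $g\in\End_G(V^{\ot k})$. Write $\beta=\beta_k$. The operator
$\beta Y_{[k]}\beta^*=Y_{k+1}\cdots Y_2$ commutes with $Z_1\in\End(V\ot E)$.
Hence $\beta\Psi(Y_{[k]})\beta^*$ commutes with $Z_1$, and so does
$\beta Z_{[k]}\beta^*$. Their quotient is $(\beta^*)^{-1}g\beta^*$. Consequently
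$g$ commutes with $\beta^*Z_1(\beta^*)^{-1}$.

By Proposition~\ref{full}, $g$ also commutes with $Z_{k+1}=\beta^*Z_1\beta$.
Therefore it commutes with $\beta^*\beta=R^*R$, that is, with all entries of
this $n\times n$-matrix. Now $R$ is the Cholesky factor of $R^*R$, so its
entries belong to the C*-algebra generated by those of $R^*R$. By
Section~\ref{modules}, we get $g\in\End_G(V^{\ot k})\ot B$. As $g$ is invariant,
the claim follows.

Let $\gamma$ be the positive braid which exchanges a block of $k$ factors with a
block of $m$ factors, so that $Y_{m+k}\cdots Y_{m+1}=\gamma Y_{[k]}\gamma^*$.
The same formula holds for the $Z_j$. By naturality of the braiding,
\begin{equation}\label{compare}
\Psi(Y_{m+k}\cdots Y_{m+1})=Z_{m+k}\cdots Z_{m+1}\,g
\end{equation}
for all $m$, where $g$ now acts on the $k$ leftmost factors.

\emph{An identity between determinants.} Let $P$ and $Q$ be as in
Proposition~\ref{traces}, with $P$ of shape $\lambda$, and write
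\[
P(V^{\ot m}\ot E)\cong\bigoplus_{|\mu|=|\lambda|+r}N_{\lambda\mu}\,M'_\mu .
\]
Multiply \eqref{compare} by $QP$ and take the trace. Note that $Q$ commutes with
$P$ and with $Z_{m+k}\cdots Z_{m+1}$, and that $QgQ$ is a multiple of $Q$. We
evaluate the right-hand side by \eqref{hopf} for $B$, and the left-hand side by
\eqref{hopf} for $B'$, applied to each summand $M'_\mu$. Since $a_\nu$ is
homogeneous, we obtain
\begin{equation}\label{det}
\sum_\mu N_{\lambda\mu}\,a_\nu(z'(\mu))=\alpha_\nu\,a_\nu(z(\lambda)),
\end{equation}
where $\alpha_\nu$ does not depend on $\lambda$. This holds for
$\nu=\kappa+\delta$, and by antisymmetry for all $\nu\in\N_0^n$.

In the group algebra of $(\R^\times)^n$, with basis elements
$\langle z\rangle$, put
\[
A_\lambda=\sum_{w\in S_n}\sgn(w)\langle wz(\lambda)\rangle,\qquad
N_\lambda=\sum_\mu N_{\lambda\mu}\sum_{w\in S_n}\sgn(w)\langle wz'(\mu)\rangle .
\]
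The characters $\langle z\rangle\mapsto z^\nu$, $\nu\in\N_0^n$, separate the
elements of this algebra. For $\lambda=(0^p,1^l)$, Equation \eqref{det}
therefore yields
\begin{equation}\label{cross}
N_0\,A_\lambda=N_\lambda\,A_0 .
\end{equation}

\emph{Comparison of degrees.} Grade the group algebra by $\Gamma^n$, where
$\Gamma=\R^\times/q^{2\Z}$. Let $\sigma$ and $\sigma'$ be the classes of $-s$
and $-s'$. For $I\subset\{1,\dots,n\}$, let $\sigma^I\in\Gamma^n$ have the entry
$\sigma$ on $I$ and $1$ elsewhere.

The homogeneous components $A_{0,I}$ and $A_{\lambda,I}$ of $A_0$ and
$A_\lambda$ have degree $\sigma^I$, where $|I|=l$. They are non-zero, and
$A_{\lambda,I}=\langle t_I\rangle A_{0,I}$, where $t_I$ has the entry $q^2$ on
$I$ and $1$ elsewhere. The components $N_{0,I'}$ and $N_{\lambda,I'}$ have
degree $\sigma'^{I'}$, where $|I'|=l'$. We have $N_{0,I'}\ne0$, since $E\ne0$
and the points $wz'(\mu)$ are pairwise distinct. A product of non-zero
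homogeneous elements is non-zero, because the component of trivial degree is a
Laurent polynomial ring.

Call a pair $(I,I')$ \emph{isolated} if no other pair gives the same product
$\sigma^I\sigma'^{I'}$. For such a pair, \eqref{cross} implies
\[
N_{0,I'}\langle t_I\rangle=N_{\lambda,I'} .
\]
This equation determines $t_I$. So each $I'$ belongs to at most one isolated
pair. We obtain a contradiction in each of the following cases.
\begin{itemize}
\item $l'=0$. Then all pairs are isolated.
\item $l'=l$, $2l<n$ and $\sigma\ne\sigma'$. If $I$ and $I'$ are disjoint, then
$\sigma^I\sigma'^{I'}$ has $2l$ negative entries. Any other pair with this
product is disjoint as well, and so equals $(I,I')$. But each $I'$ is disjoint
from at least two sets $I$.
\item $l'=l$, $2l=n$, $\sigma\ne\sigma'$ and $\sigma\sigma'\ne1$. Then
$1,\sigma,\sigma',\sigma\sigma'$ are distinct, so all pairs are isolated.
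\end{itemize}
What remains is the assertion.
\end{proof}

\section{Index computation and classification}

Let $B=B_{l,s}$ with $l\ge2$. Every class in $\KK^G(B,B)$ \cite{BS} is
represented by a cycle $(E,F)$ with unital left action and invariant $F$. One
only has to compress by the image of $1$ and to average $F$ with the Haar state.
The same applies to homotopies. Then $F$ acts on the graded Hilbert space $E^G$.
Let $\Pi$ denote the projection of $E^G$ onto the central vectors.

\begin{prop}\label{index}
The operator $\Pi F\Pi$ is Fredholm on $\Pi E^G$, and its graded index defines a
homomorphism
\[
\Ind:\KK^G(B,B)\to\Z\qquad\text{with}\qquad\Ind(1)=1 .
\]
\end{prop}
\begin{proof}
We treat a homotopy directly. So let $(E,F)$ be a cycle from $B$ to
$B\ot C[0,1]$, and let $\mathbb E:E\to E^G$ be the averaging map. Then $E^G$ is
a Hilbert $C[0,1]$-module whose fibres are the spaces $(E_t)^G$. Define
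\[
\mathcal L\eta=\tr(Z^2\eta-2Z\eta Z+\eta Z^2),\qquad\eta\in E^G .
\]
Since $\tr$ is a trace on $\End(V\ot B)$, we have
$\langle\eta',\mathcal L\eta\rangle=\tr((\partial\eta')^*\partial\eta)$. Thus
$\mathcal L$ is positive, and its kernel in each fibre consists of the central
vectors. By Proposition~\ref{T}, the spectrum of $\mathcal L$ lies in
$\{0\}\cup[c,\infty)$. The fibrewise projections $\Pi$ therefore form a
continuous function of $\mathcal L$.

Next, if $k\in\mathcal K(E)$ and $b\in B$, then $\eta\mapsto\mathbb E(k\eta b)$
is a compact operator on $E^G$. It suffices to check this for
$k=|\xi\rangle\langle\zeta|$, where $\zeta$ lies in a finite sum of isotypic
components for $G$. In that case, all $\langle\zeta,\eta\rangle$ lie in
$B_0\ot C[0,1]$ for a finite dimensional subspace $B_0\subset B$. If $(b_i)$ is
a basis of $B_0$ which is orthonormal for the Haar state, the operator equals
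$\sum_i|\mathbb E(\xi b_ib)\rangle\langle\mathbb E(\zeta b_i)|$.

In particular, $F^2-1$ and $F-F^*$ are compact on $E^G$. The operator
$\mathcal L$ has the form $\eta\mapsto\sum_ja_j\eta a'_j$ for finitely many
$a_j,a_j'\in B$. Hence
\[
[\mathcal L,F]\eta=\sum_j\mathbb E([a_j,F]\eta a_j'),
\]
so $[\mathcal L,F]$ is compact, and so is $[\Pi,F]$. This shows that
$(\Pi E^G,\Pi F\Pi)$ is a cycle for $\KK(\C,C[0,1])$. Its two ends have the same
index. For the identity cycle $(B,0)$, we have $\Pi B^G=\C$, and the index
is~$1$.
\end{proof}

\begin{thm}\label{main}
Let $q\in(0,1)$, $G=\mathrm{SU}_q(n)$, $2\le l\le n/2$ and $s,s'>0$. The
following statements are equivalent.
\begin{enumerate}
\item[(i)] $B_{l,s}$ and $B_{l,s'}$ are isomorphic in $\KK^G$.
\item[(ii)] $B_{l,s}$ is a retract of $B_{l,s'}$ in $\KK^G$.
\item[(iii)] $s'/s\in q^{2\Z}$, or $n=2l$ and $ss'\in q^{2\Z}$.
\item[(iv)] $B_{l,s}$ and $B_{l,s'}$ are equivariantly Morita equivalent.
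\end{enumerate}
Moreover, $B_{l,s}$ is not a retract of $\C^N$ in $\KK^G$ for any $N$.
\end{thm}
\begin{proof}
The implications (iv)$\Rightarrow$(i)$\Rightarrow$(ii) are clear, and
(iii)$\Rightarrow$(iv) is Proposition~\ref{morita}.

Assume (ii). Then the identity of $B=B_{l,s}$ is the Kasparov product of a cycle
from $B$ to $B'=B_{l,s'}$ and a cycle from $B'$ to $B$. Let $E$ and $\tilde E$
be their bimodules. The product is represented by a cycle on
$E\ot_{B'}\tilde E$. Its index is $1$ by Proposition~\ref{index}, so this
bimodule contains a non-zero invariant central vector. Proposition~\ref{parameter}
gives (iii).

If the identity factors through $\C^N$, the tensor product is a direct sum of
$N$ tensor products over $\C=B_{0,1}$. One of them contains a non-zero invariant
central vector. This contradicts Proposition~\ref{parameter} with $l'=0$.
\end{proof}

For fixed $q$, the equivariant $\KK$-classes of the algebras $B_{l,s}$ are thus
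parametrized by the circle $\R_{>0}/q^{2\Z}$ if $2l<n$, and by its quotient under
inversion if $2l=n$. Different values of $l$ are already distinguished by
$K$-theory, since $K_0^G(B_{l,s})\cong R(L)$ is free of rank $N=\binom nl$ over
$R(G)$ \cite{St}.

This freeness also locates the difference from rank one. A basis defines a
morphism $\C^N\to B_{l,s}$ in $\KK^G$ which becomes a $\KK$-equivalence on
crossed products. By the Green--Julg theorem \cite{Ve}, it is invertible exactly
when $B_{l,s}$ lies in the localizing subcategory generated by the trivial
actions. For $\mathrm{SU}_q(2)$, this subcategory is all of $\KK^G$ \cite{Vo},
so every Podle\'s sphere is equivalent to $\C^2$. For $l\ge2$,
Theorem~\ref{main} shows that it contains none of the algebras $B_{l,s}$.

Our method does not decide the case of the quantum projective spaces $l=1$,
$n\ge3$, and it does not treat the standard Grassmannians $s=0$. It also uses
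equivariance for the whole quantum group, and gives no obstruction to
$\KK$-equivalences which are equivariant only for the maximal torus.

\end{document}
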